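\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{clly}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cR}{{\mathcal{R}}}

\begin{document}
\title{Covering maps of the annulus: Semiconjugacies and escaping continua.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iglesias, Portela, Rovella and Xavier proved that a covering of the open annulus of degree $d$, $|d|>1$, is semiconjugate to $z^d$ exactly when it has a free connector. We show that a condition of this kind is needed only at an end to which an unbounded continuum escapes uniformly. In particular, the semiconjugacy exists whenever some connector contains no escaping point. If no end is attracting, its existence is decided by rotation numbers. For general coverings no Borel condition decides it.
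\end{abstract}
\maketitle

\section{Introduction.}

Write the open annulus as $A=\R\times\R/\Z$, with coordinates $(x,y)$, and call $x$ the {\em height}. Adding the ends $N$ (where $x=+\infty$) and $S$ (where $x=-\infty$) gives a sphere $A^*$. In this paper $f:A\to A$ is a covering map that acts on $H_1(A,\Z)$ as multiplication by $d$, with $|d|>1$. The model for $f$ is the circle map $m_d(t)=dt$ of $\R/\Z$.

\begin{defi}
The map $f$ is semiconjugate to $m_d$ if $hf=m_dh$ for some continuous $h:A\to\R/\Z$ that induces an isomorphism in homology.
\end{defi}

For homeomorphisms of the torus, the analogous problem of finding a circle factor is closely tied to bounded deviations from a rotation (see \cite{j}, \cite{jt}, \cite{ko}, \cite{ck}). In degree $|d|>1$ on a compact space there is no obstruction, by a contraction argument that goes back to Shub \cite{sh} and Franks \cite{fr}.

The open annulus was treated by Iglesias, Portela, Rovella and Xavier \cite{I}. They call a closed connected set $L\subset A$ that accumulates on both ends a {\em connector}. They prove that $f$ is semiconjugate to $m_d$ if and only if some connector is free, meaning $f(L)\cap L=\emptyset$, and if and only if some inessential connector is invariant \cite[Corollaries 7--9]{I}. They also construct a covering with no semiconjugacy. The sequels \cite{II} and \cite{III} deal with periodic points, and the recent survey \cite{x} records the compact case and the counterexample. We know of no later criterion.

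Let $\pi:\R^2\to A$ be the universal covering and $T(x,y)=(x,y+1)$. Fix a lift $F$ of $f$ and put
$$
\rho_n=d^{-n}\,y\circ F^n .
$$
The limit of $\rho_n(p)$, if it exists, is the {\em rotation number} of $p$. The counterexample of \cite{I} violates a necessary condition \cite[Proposition 5]{I}. In lifted form, and with a slightly larger range of $j$, it reads:

\smallskip
\noindent
$(*)$ For each compact $K\subset A$, the number $|y(p)-y(q)|$ is bounded over all $p,q\in\pi^{-1}(K)$ such that $F^nq=T^jF^np$ for some $n\geq0$ and $|j|\leq|d|^n$.
\smallskip

This leaves three questions, the last of which is posed in \cite[Section 5]{I}.
\begin{enumerate}
\item What feature of the dynamics prevents a semiconjugacy? Does one exist if no orbit tends to the ends?
\item Can its existence be read from the orbits, with no search for a connector? Is $(*)$ sufficient?
\item If the rotation number exists everywhere, is it continuous?
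\end{enumerate}

A point {\em escapes} if its forward orbit visits each compact subset of $A$ only finitely often. Let $g=f$ if $f$ fixes the ends, and $g=f^2$ if it exchanges them.

\begin{defi}
A tail at an end $e$ is a nonempty set $C\subset A$ such that $C\cup\{e\}$ is compact and connected. The tail is free if $g(C)\cap C=\emptyset$. It is escaping if each compact subset of $A$ meets $f^n(C)$ for only finitely many $n\geq0$. An end is attracting if some half-annulus at that end is an escaping tail.
\end{defi}

Every connector contains a tail at each end. Our main result says that freeness is required only at the ends that have an escaping tail, and that it can be tested inside the escaping set.

\begin{thm}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item $f$ is semiconjugate to $m_d$.
\item Every end that has an escaping tail has a free tail.
\item Every end that has an escaping tail has a free escaping tail.
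\end{enumerate}
\end{thm}

\begin{clly}\label{cor}
If $f$ is not semiconjugate to $m_d$, there is an escaping tail $C$ such that $C\cup f^2(C)$ meets every connector. Hence $f$ is semiconjugate to $m_d$ if its set of escaping points is empty, or totally disconnected, or disjoint from some connector.
\end{clly}

No relation between the connector and its image is assumed here, and the orbits that do not escape may be unbounded.

For the second question, let $K\subset A$ be compact. Denote by $\cR_K$ the set of all limits in $\R^2\times[-\infty,\infty]$ of sequences
$$
(p_i,\rho_{n_i}(p_i))\quad\mbox{with}\quad n_i\to\infty\ \mbox{ and }\ f^{n_i}(\pi p_i)\in K .
$$
Let $\cR$ be the closure of the union of all the $\cR_K$. We call such a set a {\em graph} if it is contained in $\R^2\times\R$ and has at most one point over each point of $\R^2$.

\begin{thm}\label{rot}
The map $f$ is semiconjugate to $m_d$ if and only if $\cR$ is a graph and every attracting end has a free tail. In particular, if no end is attracting, then $f$ is semiconjugate to $m_d$ if and only if $\cR$ is a graph.
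\end{thm}

One would like to have a condition of the same type at an attracting end. The next result shows that there is none.

\begin{thm}\label{borel}
For each $|d|>1$ there is a continuous family of $C^\infty$ coverings $f_E$ of degree $d$, indexed by the nonempty compact sets $E\subset[0,1]$, such that:
\begin{enumerate}
\item $f_E$ satisfies $(*)$, and its rotation number exists everywhere and is discontinuous;
\item $f_E$ is semiconjugate to $m_d$ if and only if $E$ is uncountable.
\end{enumerate}
Consequently, the coverings semiconjugate to $m_d$ do not form a Borel subset of the space of coverings with the compact-open topology.
\end{thm}

Section 2 reduces the problem to one end at a time. The main step, that an end without escaping tails is never an obstruction, is in Section 3. Theorems \ref{main} and \ref{rot} are completed in Section 4, and Section 5 contains the examples.

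\section{Reduction to the ends.}

A set defined by a condition on the height has the same name in $A$ and in $\R^2$. For instance, $\gamma_a=\{x=a\}$. A {\em continuum} is a nonempty compact connected set. It {\em crosses} $[a,b]$ if it lies in $\{a\leq x\leq b\}$ and meets $\gamma_a$ and $\gamma_b$. A {\em ray} is a properly embedded half-line, and a {\em line} is a properly embedded copy of $\R$ that goes from $S$ to $N$. A subset of $A$ is {\em inessential} if it has an open neighborhood all of whose loops are null-homotopic in $A$.

We use the following standard facts freely.
\begin{itemize}
\item A continuum or a tail that meets $\{x\leq a\}$ and $\{x\geq b\}$ contains a continuum crossing $[a,b]$. A tail contains tails arbitrarily close to its end.
\item A sequence of continua in a compact metric space has a subsequence that converges to a continuum in the Hausdorff metric.
\item In a closed disc, two continua that join interlaced pairs of boundary points intersect.
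\item Every line can be taken to $\{y=0\}$ by an orientation preserving homeomorphism of $A$ that fixes the ends (Schoenflies).
\end{itemize}

\subsection{The gluing argument.}

An {\em angle} is a continuous function $G:\R^2\to\R$ with $GT=G+1$. A continuous function that satisfies this equation on a closed $T$-invariant set extends to an angle, by the Tietze theorem applied to $G-y$ on $A$.

The map $f$ is semiconjugate to $m_d$ if and only if $HF=dH$ for some angle $H$. Indeed, a lift of $h$ or of $-h$ is an angle with $HF=dH+k$, $k\in\Z$, and one adds $k/(d-1)$ to it.

\begin{defi}
Suppose that $f$ fixes the ends. An end is tame for $f$ if there is an angle $G$ such that $GF-dG$ is bounded near that end.
\end{defi}

An end that is tame for $f$ is also tame for $f^2$, with the same angle.

\begin{lemma}\label{glue}
The map $f$ is semiconjugate to $m_d$ if and only if both ends are tame for $f^2$.
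\end{lemma}
\begin{proof}
Necessity is clear. Conversely, let $G_N$ and $G_S$ be angles for the two ends. Put $G=\lambda G_N+(1-\lambda)G_S$, where $\lambda$ is a continuous function of the height, equal to $1$ near $N$ and to $0$ near $S$. Then $GF^2-d^2G$ is continuous, $T$-invariant and bounded near both ends, so it is bounded. Hence $d^{-2n}GF^{2n}$ converges uniformly to an angle $H_0$ with $H_0F^2=d^2H_0$. The angle $H=(H_0+d^{-1}H_0F)/2$ satisfies $HF=dH$.
\end{proof}

In the rest of this section and in the next one, $f$ fixes the ends. We state the results for $N$; they hold for $S$ by symmetry.

\subsection{The wall argument.}

Every angle $G$ is bounded on a lift of some line. To see this, approximate $G$ uniformly by a smooth angle, and take a regular fibre of the induced map $A\to\R/\Z$. The fibre has intersection number $\pm1$ with $\gamma_0$. Its closed components contribute zero, and so do those that go to the same end in both directions. So one component is a line. Coordinates in which such a line is $\{y=0\}$ are called {\em adapted} to $G$.

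\begin{lemma}\label{wall}
Let $G$ be an angle. Let $X_k\subset\R^2$ be continua whose projections meet a fixed compact set, with $\max_{X_k}x\to\infty$. Suppose that the oscillations of $G$ on $X_k$ and on $F(X_k)$ are bounded independently of $k$. Then, in coordinates adapted to $G$, the function $yF-dy$ is bounded near $N$. In particular $N$ is tame.
\end{lemma}
\begin{proof}
In adapted coordinates, $G-j$ is bounded on $\{y=j\}$, uniformly in $j\in\Z$. So a connected set on which $y$ has large oscillation also has large oscillation of $G$. After translating the $X_k$ by powers of $T$, we may assume that they all meet a fixed compact subset of some $\{x\leq a\}$. Then there is an integer $M$ such that $|y|\leq M$ on $X_k\cup F(X_k)$ for every $k$.

Let $0\leq y(p)\leq1$, and let $x(p)$ be so large that $F^{-1}(\gamma_{x(Fp)})$ lies above height $a$. We claim that $|y(Fp)|\leq M'$, where $M'=M+|d|(M+2)$. Otherwise, let $Z$ be the half-line of constant height that starts at $Fp$ and along which $|y|$ increases. The curve $F^{-1}(Z)$ starts at $p$, stays in some $\{a<x<b\}$, and has $|y|\to\infty$. For large $k$ the set $X_k$ contains a continuum crossing $[a,b]$. So $F^{-1}(Z)$ meets $T^jX_k$ for $j=M+2$ or for $j=-M-2$. Then $Z$ meets $T^{dj}F(X_k)$, on which $|y|\leq M'$, a contradiction. The lemma follows because $yF-dy$ is $T$-invariant.
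\end{proof}

\begin{lemma}\label{free}
Let $C$ be a tail at $N$. If $C\cup f(C)$ is inessential, or if $C\cap f(C)=\emptyset$, then $N$ is tame.
\end{lemma}
\begin{proof}
In the first case, $\pi$ is trivial over a neighborhood of the closed set $C\cup f(C)$. So some angle $G$ is locally constant on $\pi^{-1}(C\cup f(C))$. For some $a$ and all $k>a$, the tail contains a continuum crossing $[a,k]$. It lifts to a continuum $X_k$, and $G$ is constant on $X_k$ and on $F(X_k)$. Lemma \ref{wall} applies.

In the second case, choose $a$ such that $C$ and $f(C)$ both have points below height $a$. An essential loop in $\{x>a\}$ separates these points from $N$, so it meets both tails. Hence the parts of $C$ and of $f(C)$ in $\{x\geq a+1\}$ are inessential. They are closed and disjoint, so their union is inessential. Now apply the first case to a sufficiently high tail contained in $C$.
\end{proof}

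\subsection{Rotation along returns.}

The sets $\cR_K$ and $\cR$ are closed. They are invariant under $(p,t)\mapsto(Tp,t+1)$, and they are mapped into themselves by $(p,t)\mapsto(Fp,dt)$.

\begin{lemma}\label{graph}
Let $d>1$. Let $\mathcal G$ be $\cR$ or one of the $\cR_K$, and assume that it is a graph. Suppose that there is $a$ with the following property. For every $r>a$ there is $b$ such that $\cR_{\gamma_b}\subset\mathcal G$ and such that, for infinitely many $n$, the curve $f^{-n}(\gamma_b)$ meets both $\{x\leq a\}$ and $\{x\geq r\}$. Then $N$ is tame.
\end{lemma}
\begin{proof}
Since $[-\infty,\infty]$ is compact, $\mathcal G$ is the graph of a continuous function on a closed $T$-invariant set $J$, with $F(J)\subset J$. Extend this function to an angle $G$. Then $GF=dG$ on $J$.

Fix $r$ and the corresponding $b$. The curve $f^{-n}(\gamma_b)$ is the projection of the arc $F^{-n}(\{b\}\times[0,d^n])$, on which $0\leq\rho_n\leq1$. For infinitely many $n$ this arc has a subarc $\alpha_n$ crossing $[a,r]$. The function $y$ is bounded on the union of the $\alpha_n$. Otherwise, by translating points of these arcs into $[a,r]\times[0,1]$, we would obtain a point of $\cR_{\gamma_b}$ with infinite last coordinate. So a subsequence of the $\alpha_n$ converges to a continuum $X_r\subset J$ that crosses $[a,r]$. We have $0\leq G\leq1$ on $X_r$ and $0\leq G\leq d$ on $F(X_r)$, and Lemma \ref{wall} applies.
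\end{proof}

\begin{lemma}\label{nonatt}
If $N$ is not attracting, then for every $r$ there is $b\geq r$ such that $f^{-n}(\gamma_b)$ meets $\{x\geq r\}$ for all $n\geq0$.
\end{lemma}
\begin{proof}
Let $U=\{x\geq r\}$, and suppose that for each $b\geq r$ some $f^{n_b}(U)$ misses $\gamma_b$. This set is connected and accumulates on $N$, so it lies above height $b$. In particular $k=n_r$ is positive and $f^k(U)\subset U$. It follows that
$$
f^n(U)\subset\bigcup_{0\leq i<k}f^i(\{x>b\})\qquad\mbox{for all }n\geq n_b .
$$
The right side tends to $N$ as $b\to\infty$. So $N$ is attracting.
\end{proof}

\section{A sufficient condition.}

This section is devoted to the following statement.

\begin{prop}\label{core}
Suppose that $d>1$ and that $f$ fixes the ends. If there is no escaping tail at $N$, then $N$ is tame.
\end{prop}

\subsection{The pullback argument.}

Escaping tails will be obtained as limits of truncated preimages. Limits of this kind go back to Birkhoff \cite{bi}; compare also the unbounded escaping continua of entire functions in \cite{rs}. The next lemma holds for both signs of $d$.

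Fix an integer $a$, and let a set $V_m\subset A\cap\{x>m\}$ be given for each integer $m>a$. For integers $a\leq b\leq m$, put
$$
t_b(m)=\min\{t\geq0:\ f^{-t}(V_m)\cap\{x\leq b\}\neq\emptyset\}.
$$
Note that $1\leq t_b(m)\leq t_a(m)$.

\begin{lemma}\label{pull}
Suppose that each $t_a(m)$ is finite and that $f^{-t_a(m)}(V_m)$ contains a continuum $C_m$ crossing $[a,m]$. Suppose also that for each $b>a$ there is $n_b$ with $t_a(m)-t_b(m)\leq n_b$ for all $m\geq b$. Then a subsequence of the $C_m$ converges in $A^*$ to $C\cup\{N\}$, where $C$ is an escaping tail.
\end{lemma}
\begin{proof}
Any limit of the $C_m$ has the form $C\cup\{N\}$ with $C$ a tail. Each $f^t(\{x\leq a\})$ has height bounded above, so $t_a(m)\to\infty$. If $n_b<j\leq t_a(m)$, then $t_a(m)-j<t_b(m)$, and therefore $f^j(C_m)$ lies above height $b$. In the limit, $f^j(C)\subset\{x\geq b\}$ for every $j>n_b$.
\end{proof}

\subsection{Barriers.}

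From here to the end of the section we assume the hypotheses of Proposition \ref{core}.

We first make a normalization. The set $f^{-1}(\gamma_0)$ is an essential simple closed curve. So it equals $\Phi(\gamma_0)$ for some homeomorphism $\Phi$ of $A$ with compact support. The covering $f\Phi$ agrees with $f$ near $N$. Tameness depends only on the map near $N$. So does the existence of an escaping tail, since such a tail can be replaced by a late image of it. Replacing $f$ by $f\Phi$, we may therefore assume that
$$
f^{-1}(\gamma_0)=\gamma_0\qquad\mbox{and}\qquad f^{-1}(P)=P,\quad\mbox{where }P=\{x\geq0\}.
$$
Put $K_a=\{0\leq x\leq a\}$, $B_a^n=\bigcup_{j=0}^nf^j(K_a)$ and $B_a=\bigcup_nB_a^n$. We have
\begin{equation}\label{tel}
\rho_{n+1}-\rho_n=d^{-n-1}(yF-dy)\circ F^n .
\end{equation}
If every $B_a$ has bounded height, then $\rho_n$ converges locally uniformly on $P$ by \eqref{tel}. The limit extends to an angle, which shows that $N$ is tame. So we may fix an integer $a_0\geq1$ such that $B_a$ is unbounded for all $a\geq a_0$. Below, $a$ is always an integer.

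\begin{lemma}\label{bar}
For each $a\geq a_0$ there is $b=b(a)>a$ with the following property. For every $n$ there is a ray $R$ from $\gamma_b$ to $N$ that meets $K_b$ only at its initial point and is disjoint from $B_a^n\cup f^{-1}(K_b)$.
\end{lemma}
\begin{proof}
Choose a point of $B_a$ above height $m$, and let $V_m$ be the vertical ray from it to $N$. Here vertical means that $y$ is constant. Then $t_a(m)$ is finite, and each $f^{-t}(V_m)$ is a finite union of rays going to $N$. There is no escaping tail, so by Lemma \ref{pull} there is $b>a$ for which $t_a(m)-t_b(m)$ is unbounded.

Choose $m\geq b$ with $t_a(m)-t_b(m)>n$, and put $t=t_b(m)$. Take a component of $f^{-t}(V_m)$ that meets $K_b$, and let $R$ be its subray that starts at its last point in $K_b$. By the minimality of $t$, the set $f(R)$ misses $K_b$. If $R$ met $f^j(K_a)$ for some $j\leq n$, we would have $t_a(m)\leq t+n$.
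\end{proof}

A {\em barrier} for $B_a^n$ is the union of such a ray with the vertical segment that joins its initial point to $\gamma_0$. The lifts of a barrier cut the half-plane $P$ into strips. The set $B_a^n$ can meet the barrier only along the segment, and this limits how fast its subsets can wind.

\begin{lemma}\label{cauchy}
For every compact subset $K$ of the half-annulus $P$, the set $\cR_K$ is a graph.
\end{lemma}
\begin{proof}
Let $p$ be a point of the half-plane $P$. Choose $a\geq a_0$ with $K\subset K_a$ and $x(p)<a$, and let $b=b(a)$. For $X\subset\R^2$, let $w(X)$ be the oscillation of $y$ on $X\cap K_b$, taken to be zero if this set is empty. We claim that there is a constant $c$ such that
\begin{equation}\label{growth}
w(F^jX)\leq d^j(w(X)+c)
\end{equation}
for all $j\geq0$ and every continuum $X$ whose projection lies in some $B_a^n$.

Put $D=K_b\cup F^{-1}(K_b)$ and $c_1=\sup_D|yF-dy|$. Each $u\in D$ is joined to $\gamma_0$ by an arc $\mu_u\subset D$ on which $y$ oscillates by at most $c_1$. Indeed, one can take a vertical segment or the preimage under $F$ of a vertical segment.

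Take a barrier for $B_a^n$. Its lifts $\Lambda_i$, $i\in\Z$, meet $D$ exactly along vertical segments $[0,b]\times\{y_0+i\}$. Let $u,v\in X\cap D$, and suppose that
$$
y(u)+c_1<y_0+i<y(v)-c_1 .
$$
Then $\Lambda_i$ misses $\mu_u$ and $\mu_v$ and separates their endpoints on $\gamma_0$. So $\Lambda_i$ meets $X$, and this can happen only on its vertical segment. It follows that $w(X)\geq y(v)-y(u)-2c_1-2$ for all $u,v\in X\cap D$. Applying this to points of $X\cap F^{-1}(K_b)$ gives
$$
w(FX)\leq d\,w(X)+c,\qquad c=d(2c_1+2)+2c_1 .
$$
The constant does not depend on $n$, so \eqref{growth} follows by induction.

Now fix $k$. Let $U\subset K_a$ be a compact convex neighborhood of $p$ in $P$ with $w(F^kU)\leq1$. Let $q,q'\in U$ and $n'\geq n\geq k$ be such that $F^nq$ and $F^{n'}q'$ lie in $K_a$. Let $Y$ be the union of $F^n(U)$ and the vertical segment from $F^nq$ to a point $z\in\gamma_0$. Its projection lies in $B_a^n$, and $w(Y)=w(F^nU)\leq d^{n-k}(1+c)$.

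The set $F^{n'-n}(Y)\cap K_b$ contains $F^{n'}q'$ and $F^{n'-n}z$. So by \eqref{growth},
$$
|y(F^{n'}q')-y(F^{n'-n}z)|\leq d^{n'-n}\bigl(d^{n-k}(1+c)+c\bigr).
$$
The orbit of $z$ stays in $\gamma_0$, and $y(z)=y(F^nq)$. Hence
$$
|y(F^{n'-n}z)-d^{n'-n}y(F^nq)|\leq c\,d^{n'-n}.
$$
Adding these inequalities and dividing by $d^{n'}$, we get
$$
|\rho_{n'}(q')-\rho_n(q)|\leq(1+3c)\,d^{-k}.
$$
Since $k$ is arbitrary, $\cR_K$ has at most one point over $p$, and its last coordinate is finite. There are no points of $\cR_K$ over the complement of $P$.
\end{proof}

\subsection{The unstable case.}

Suppose that $\bigcup_{n\geq0}f^{-n}(K_a)$ is unbounded for some $a\geq a_0$. Then, for each $r$, the curve $f^{-n}(\gamma_a)$ meets $\{x\geq r\}$ for infinitely many $n$. It also meets $K_a$ for every $n\geq1$. Otherwise we would have $f^n(K_a)\subset K_a$, and $B_a$ would be bounded. By Lemma \ref{cauchy}, we can apply Lemma \ref{graph} with $\mathcal G=\cR_{\gamma_a}$. So $N$ is tame in this case.

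\subsection{The stable case.}

In the remaining case, each $r\geq0$ has an $r^*\geq r$ such that $f^{-n}(K_r)\subset K_{r^*}$ for all $n\geq0$. In other words, an orbit that starts above height $r^*$ stays above height $r$. Lemma \ref{cauchy} is not enough now, because each $\cR_K$ lies over a set of bounded height.

Let $Q_m$ be the closed set of points of $\R^2$ whose forward orbit stays in $K_m$. Put $Q=\bigcup_mQ_m$. This set is invariant under $T^{\pm1}$ and $F^{\pm1}$. By \eqref{tel}, $\rho_n$ converges uniformly on each $Q_m$. The limit $H:Q\to\R$ satisfies $HT=H+1$ and $HF=dH$. On each $Q_m$, the function $H$ is uniformly continuous and $H-y$ is bounded. We will show that $H$ extends continuously to the closure of $Q$.

The set $Q$ has points of arbitrarily large height. Indeed, $N$ is not attracting. So, given $r\geq0$, Lemma \ref{nonatt} provides $b$ and points $p_n$ with $x(p_n)\geq r$, $0\leq y(p_n)\leq1$ and $F^np_n\in\gamma_b$. Then $F^jp_n\in K_{b^*}$ for $0\leq j\leq n$, and any accumulation point of the $p_n$ lies in $Q_{b^*}$.

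A {\em level continuum} is a continuum contained in $Q$ on which $H$ is constant. Each $p\in Q_m$ is joined to $\gamma_0$ by a level continuum $\ell_p\subset Q_{m^*}$. To construct it, let $\ell^n$ be the preimage under $F^n$ of the vertical segment from $F^np$ to $\gamma_0$. Then $F^j(\ell^n)\subset K_{m^*}$ for $0\leq j\leq n$, and $\rho_n$ is constant on $\ell^n$. By \eqref{tel}, there is $M$ such that $|\rho_k-\rho_n(p)|\leq Md^{-k}$ on $\ell^n$ whenever $0\leq k\leq n$. The case $k=0$ shows that the $\ell^n$ lie in a common compact set. Any Hausdorff limit of them serves as $\ell_p$.

An arc is {\em active} if its endpoints lie in $Q$ and have different values of $H$.

\begin{lemma}\label{active}
For each $a\geq a_0$ there is $r$ such that $F^n(\sigma)$ meets $K_r$ for every active arc $\sigma\subset K_a$ and every $n\geq0$.
\end{lemma}
\begin{proof}
Suppose that there is no such $r$. We first show that each integer $b>a$ has numbers $n_b$ and $b'>b$ with the following property:

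\smallskip
\noindent
$(\dagger)$ the projection of every level continuum crossing $[b,b']$ meets $f^{n_b}(K_a)$.
\smallskip

Take an active arc $\sigma\subset K_a$ that has an image above height $b^*$. All its later images lie above height $b$. Let $u,v$ be its endpoints, with $H(u)<H(v)$. The continua $\ell_u$ and $\ell_v$ and all their forward images lie in one $Q_l$. Let $M$ bound $|H-y|$ on $Q_l$. Choose $n=n_b$ so large that $F^n(\sigma)$ lies above height $b$ and $d^n(H(v)-H(u))>2M+3$. Let $b'$ exceed the largest height on the continuum
$$
W=F^n(\ell_u\cup\sigma\cup\ell_v).
$$

Let $\eta$ be a level continuum crossing $[b,b']$, and let $z\in\eta\cap\gamma_b$. At least three translates of $z$ under powers of $T$ satisfy
$$
d^nH(u)+M<y<d^nH(v)-M .
$$
After translating $\eta$, we may therefore assume that $z$ satisfies these inequalities, and that the value of $H$ on $\eta$ is neither $d^nH(u)$ nor $d^nH(v)$.

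Add to $\eta$ the vertical segment from $z$ to $\gamma_0$, and a vertical ray going up from a point of $\eta\cap\gamma_{b'}$. The resulting connected set joins infinity to a point of $\gamma_0$ that lies between two points of $W\cap\gamma_0$. So it meets $W$. The added segment and ray miss $W$, and $\eta$ misses $F^n(\ell_u\cup\ell_v)$. Hence $\eta$ meets $F^n(\sigma)$. This proves $(\dagger)$.

For each integer $m>a$, choose $r_m$ so large that $f^{-t}(\gamma_{r_m})$ lies above height $b'$ whenever $0\leq t\leq n_{m+1}$ and $a<b\leq m+1$. Since $Q$ has unbounded height, some $\ell_p$ contains a level continuum $\eta_m$ crossing $[m+1,r_m]$. Put $V_m=\pi(\eta_m)$. By $(\dagger)$ with $b=m+1$, we have $t_a(m)\leq n_{m+1}$.

The set $f^{-t}(V_m)$ is the union of the projections of the level continua $F^{-t}T^j(\eta_m)$, $j\in\Z$. If $t\leq t_a(m)$, each of them reaches above height $b'$ for all $a<b\leq m+1$. For $t=t_a(m)$, one of them therefore contains a continuum crossing $[a,m]$. For $t=t_b(m)$, with $a<b\leq m$, one of them contains a continuum crossing $[b,b']$. Then $(\dagger)$ gives $t_a(m)\leq t_b(m)+n_b$. By Lemma \ref{pull} there is an escaping tail, a contradiction.
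\end{proof}

\begin{lemma}\label{uc}
For each $a\geq a_0$, the function $H$ is uniformly continuous on $Q\cap K_a$.
\end{lemma}
\begin{proof}
Take $r\geq b(a)$ as in Lemma \ref{active}, and put $m=r^*$. Let $\sigma\subset K_a$ be a compact segment disjoint from $Q_m$. By compactness, $F^n(\sigma)$ lies above height $r$ for all large $n$. This has two consequences.
\begin{enumerate}
\item[(i)] $H$ is constant on $\sigma\cap Q$. This follows from Lemma \ref{active}.
\item[(ii)] $F^n(\sigma)\cap TF^n(\sigma)=\emptyset$ for every $n\geq0$. Otherwise $F^{n+k}(\sigma)$ would meet its translate by $T^{d^k}$ for every $k$. But for large $k$ its projection misses a barrier for $B_a^{n+k}$, so it lies between two consecutive lifts of that barrier.
\end{enumerate}

Next let $p\in Q$, and let $[p,p']\subset K_a$ be a segment that meets $Q_m$ exactly at $p'$. We claim that $H(p)=H(p')$. Put $W=\ell_p\cup[p,p']\cup\ell_{p'}$. By (i), $H$ takes only the values $H(p)$ and $H(p')$ on $W\cap Q$. Suppose that these differ. Since $H-y$ is bounded on $\gamma_0$, for large $n$ the set $F^n(W)$ contains two points of $\gamma_0$ at distance greater than $1$. They interlace with their translates by $T$. So $F^ns=TF^ns'$ for some $s,s'\in W$.

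Either both of $s,s'$ lie in $Q$ or neither does. In the first case $H(s)-H(s')=d^{-n}$, which is impossible for large $n$. In the second case both lie in $[p,p']\setminus\{p'\}$, and the segment between them contradicts (ii). The claim is proved.

Finally, let $p,q\in Q\cap K_a$. If $[p,q]$ misses $Q_m$, then $H(p)=H(q)$ by (i). Otherwise let $p'$ and $q'$ be its first and last points in $Q_m$. Then $H(p)-H(q)=H(p')-H(q')$ and $|p'-q'|\leq|p-q|$. The lemma follows from the uniform continuity of $H$ on $Q_m$.
\end{proof}

By Lemma \ref{uc}, $H$ extends continuously to the closure of $Q$, and then to an angle $G$. Choose $p_k\in Q$ with $x(p_k)\to\infty$. The continua $\ell_{p_k}$ meet $\gamma_0$, and $G$ is constant on each $\ell_{p_k}$ and on each $F(\ell_{p_k})$. By Lemma \ref{wall}, $N$ is tame. This completes the proof of Proposition \ref{core}.\qed

\section{Necessary conditions and the two criteria.}

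\subsection{Free escaping tails.}

\begin{prop}\label{nec}
Suppose that $f$ fixes the ends and is semiconjugate to $m_d$. If there is an escaping tail at $N$, then there is a free escaping tail at $N$.
\end{prop}
\begin{proof}
Let $G$ be an angle with $GF=dG$, and use coordinates adapted to $G$. Lemma \ref{wall} applies at both ends to segments of $\{y=0\}$, so $yF-dy$ is bounded. By \eqref{tel}, the angle $H=\lim\rho_n$ exists, and it satisfies $HF=dH$ and $|H-y|\leq M$ for some $M$. Let $h:A\to\R/\Z$ be its quotient. We first find an escaping tail on which $h$ is constant.

Let $C$ be an escaping tail at $N$. Suppose first that $h$ is constant on every continuum in $C$. For some $a$, take continua in $C$ crossing $[a,k]$ with $k\to\infty$. A limit of them in $A^*$ gives the desired tail.

Otherwise there is a continuum $X\subset C$ such that $h(X)$ has length $\delta>0$. Choose an integer $a$ with $X\subset\{x\leq a\}$. For each integer $b>a$, choose $n_b$ such that $f^{n_b}(X)$ lies above height $b$ and $(6M+1)|d|^{-n_b}<\delta$.

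Let $R$ be a ray from $\gamma_b$ to $N$ that lies above height $b$ except for its initial point. Assume that $y$ oscillates by at most $4M$ on its lifts. We claim that $R$ meets $f^{n_b}(X)$. If not, prolong $R$ vertically to $S$, which gives a line disjoint from $f^{n_b}(X)$. On a strip between consecutive lifts of this line, $H$ oscillates by at most $6M+1$. The connected set $X$ lies in the projection of the preimage of one such strip under $F^{n_b}$. So $h(X)$ has length at most $(6M+1)|d|^{-n_b}$, a contradiction.

Now let $V_m$ be a vertical ray from $\gamma_{m+1}$ to $N$. On a lift of a component of $f^{-t}(V_m)$, the oscillation of $H$ is at most $2M|d|^{-t}$, so that of $y$ is at most $4M$. The claim gives $t_a(m)\leq n_{m+1}$ and $t_a(m)\leq t_b(m)+n_b$. Thus Lemma \ref{pull} provides an escaping tail. The map $h$ is constant on it, because $t_a(m)\to\infty$.

In either case we have an escaping tail on which $h$ has a constant value $s$. If $ds\neq s$ in $\R/\Z$, this tail is free. If $ds=s$, apply to it the deck transformation of $f$ induced by $F^{-1}TF$. The new tail has the same image under $f$, so it is escaping. The map $h$ equals $s+1/d$ on the new tail and $s$ on its image, so the tail is free.
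\end{proof}

\subsection{Proofs of the criteria.}

The maps $f$ and $f^2$ have the same escaping tails, because $f$ is proper. The map $f^2$ fixes the ends and has positive degree.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{nec}, applied to $g$, shows that (1) implies (3). Clearly (3) implies (2). Assume (2). An end with no escaping tail is tame for $f^2$, by Proposition \ref{core}. An end with a free tail is tame for $g$ by Lemma \ref{free}, and hence for $f^2$. Lemma \ref{glue} gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{glue}, some end is not tame for $f^2$. By Proposition \ref{core}, it has an escaping tail $C$. Every essential loop meets every connector, so a set that misses a connector is inessential. By Lemma \ref{free}, the set $C\cup f^2(C)$ therefore meets every connector. It consists of escaping points and contains nondegenerate continua, which gives the last assertion.
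\end{proof}

\begin{proof}[Proof of Theorem \ref{rot}]
Let $H$ be an angle with $HF=dH$. If $f^n(\pi p)\in K$, then
$$
|\rho_n(p)-H(p)|\leq|d|^{-n}\sup_{\pi^{-1}(K)}|H-y| .
$$
So $\cR$ lies in the graph of $H$. An attracting end has a free tail by Theorem \ref{main}.

For the converse we show that both ends are tame for $f^2$. For an attracting end this follows from Lemma \ref{free}. Suppose that $N$ is not attracting. The set $\cR$ of $f^2$ is contained in that of $f$, so we may replace $f$ by $f^2$. By Proposition \ref{core}, we may also assume that some point, of height $a$ say, has an orbit that tends to $N$.

Given $r>a$, take $b$ from Lemma \ref{nonatt}. For all large $n$, the connected set $f^n(\{x\leq a\})$ meets $\gamma_b$. So $f^{-n}(\gamma_b)$ meets both $\{x\leq a\}$ and $\{x\geq r\}$. Lemma \ref{graph} with $\mathcal G=\cR$ shows that $N$ is tame.
\end{proof}

\section{Counterexamples.}

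Fix disjoint nondegenerate closed intervals $I_1<I_2<\cdots$ in $(0,1/2)$ that converge to $1/2$. Fix smooth functions $\theta_j:\R\to[0,1]$ with maximum $1$, where $\theta_j$ is supported in the interior of $I_j$. The index $j$ always runs over the positive integers.

Note that $(*)$ holds whenever $\rho=\lim\rho_n$ exists everywhere and is locally bounded. Indeed, $\rho T=\rho+1$ and $\rho F=d\rho$. So the points in $(*)$ satisfy $|\rho(p)-\rho(q)|\leq1$, while $\rho-y$ is bounded on $\pi^{-1}(K)$.

\subsection{An attracting end.}

We prove Theorem \ref{borel}. The construction forces values of a semiconjugacy by making orbits merge, a device also used in \cite[Section 3.3 and Section 4, Example 2]{I}.

Divide $I_j$ into finitely many closed intervals, on each of which $\theta_j$ oscillates by at most $1/j$. Let $E_j$ consist of the endpoints of these intervals, together with the images of $E$ under the increasing affine maps from $[0,1]$ onto them.

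We need a smooth function $\xi_j\geq0$ that is positive exactly on $I_j\setminus E_j$ and depends continuously on $E$. Enumerate as $U_i$ the open intervals with rational endpoints contained in $I_j$. Take smooth functions $\omega_i\geq0$, positive exactly on $U_i$, with $C^i$ norm at most $2^{-i}$. Put $\xi_j=\sum_i\operatorname{dist}(E_j,U_i)\,\omega_i$. Define
$$
\xi(x)=\sum_{n\geq2}\ \sum_{j<n}\xi_j(x-n),\qquad\beta(x)=\sum_jd^j\theta_j(x-j).
$$
Both sums are locally finite, and the two functions have disjoint supports. The flow $\varphi^t$ of the vector field $\xi$ is complete, because $\xi$ vanishes on $\Z$. Let
$$
F(x,y)=\bigl(1+\varphi^{\sin^2\pi y}(x),\ d\,(y+\beta(x))\bigr).
$$
Since $\beta\circ\varphi^t=\beta$, this map is obtained by applying in turn the diffeomorphisms $(\varphi^{\sin^2\pi y}(x),y)$, $(x,y+\beta(x))$ and $(x+1,dy)$. So it induces a smooth covering $f_E$ of degree $d$, which depends continuously on $E$.

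\smallskip
{\em The rotation number.}
Write $x=n+s$, with $n\in\Z$ and $s\in[0,1)$. If $s\in I_j$ with $j\geq n$, the orbit keeps the fractional part $s$ until its height is $j+s$. Apart from that moment, $\beta$ vanishes along the orbit. For all other $s$, $\beta$ vanishes along the whole forward orbit. Hence the rotation number exists, and
$$
\rho(n+s,y)=y+d^n\sum_{j\geq n}\theta_j(s).
$$
It is locally bounded, and it is discontinuous at $(1/2,0)$. This proves assertion (1).

\smallskip
{\em Uncountable $E$.}
In this case $E$ carries a probability measure without atoms. Its distribution function gives a continuous function $v_j$, supported in $I_j$, with three properties. It agrees with $\theta_j$ at the division points, it is monotone between consecutive division points, and it is constant on each component of $I_j\setminus E_j$. In particular $|v_j-\theta_j|\leq1/j$.

Put $v(n+s,y)=d^n\sum_jv_j(s)$. Each $v_j$ is invariant under the flow of $\xi_j$, so $vF=dv$. Thus $H=\rho-v$ satisfies $HF=dH$. Moreover,
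$$
H(n+s,y)=y+d^n\Bigl(\sum_{j\geq n}(\theta_j-v_j)(s)-\sum_{j<n}v_j(s)\Bigr).
$$
The first sum converges uniformly, since its terms have disjoint supports and tend uniformly to zero. Both sums vanish for $s$ near $0$ and near $1$. So $H$ is an angle, and $f_E$ is semiconjugate to $m_d$.

\smallskip
{\em Countable $E$.}
Suppose that $H$ is an angle with $HF=dH$. Fix $j$, put $n=j+1$, and let $\psi^t$ be the flow of $\xi_j$. Let $\lambda_k=\sum_{i=1}^k\sin^2(\pi d^{-i})$. These numbers converge to a finite limit $\lambda>0$. For $s\in I_j$ we have
$$
F^k(n+s,d^{-k})=(n+k+\psi^{\lambda_k}(s),1)=TF^k(n+\psi^{\lambda_k}(s),0).
$$
Therefore $H(n+s,d^{-k})=H(n+\psi^{\lambda_k}(s),0)+d^{-k}$. Letting $k\to\infty$, we see that the function $s\mapsto H(n+s,0)$ is invariant under $\psi^\lambda$.

All forward orbits of $\psi^\lambda$ in a component of $I_j\setminus E_j$ converge to the right endpoint of that component. So this function is constant on each component. It is continuous and has countable image, hence it equals a constant $c_j$ on $I_j$.

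If $y=i/d^k$ with $i\in\Z$, then $F^k(n+s,y)=T^iF^k(n+s',0)$ for some $s'\in I_j$. So $H(n+s,y)=c_j+y$. By continuity, $H-\rho$ is constant on $(n+I_j)\times\R$. Pulling back by $F^n$, we find that it is constant on $I_j\times\R$. Thus $H(\cdot,0)$ has oscillation $1$ on every $I_j$. This contradicts the continuity of $H$ at $(1/2,0)$, and assertion (2) is proved.

\smallskip
By a theorem of Hurewicz \cite[Theorem 27.5]{ke}, the uncountable compact subsets of $[0,1]$ form a complete analytic set for the Hausdorff metric. In particular they do not form a Borel set. They are the preimage, under the continuous map $E\mapsto f_E$, of the set of coverings semiconjugate to $m_d$. So that set is not Borel either.\qed

\subsection{No attracting end.}

The next example satisfies $(*)$, has no attracting end, and is not semiconjugate to $m_d$. So in Theorem \ref{main} it does not suffice to consider attracting ends, and in Theorem \ref{rot} the condition on $\cR$ cannot be replaced by $(*)$.

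Let $y_*\in(0,1)$ represent a periodic point of $m_d$. Let $\chi:\R/\Z\to[-1,1]$ be smooth, with $\chi(0)=1$ and $\chi=-1$ on the orbit of $y_*$. This time put
$$
\beta(x)=\sum_j\bigl(y_*+(-d)^j\bigr)\theta_j(x-j),
$$
and let $f$ be the covering induced by
$$
F(x,y)=\bigl(x+\chi(y+\beta(x)),\ d\,(y+\beta(x))\bigr).
$$
For every $n\in\Z$, the orbit of $(n,0)$ tends to $N$ and the orbit of $(n,y_*)$ tends to $S$. So neither end is attracting.

Choose $s_j$ with $\theta_j(s_j)=1$. The point $p_j=(s_j,0)$ goes up $j$ steps and then down $j$ steps. So $x(F^{2j}p_j)=s_j$ and $\rho_{2j}(p_j)=(-1)^j+y_*d^{-j}$. Hence $\cR$ has two points over $(1/2,0)$, and there is no semiconjugacy.

To check $(*)$, let $x_k$ be the heights along an orbit, so that $\rho_n=y+\sum_{k<n}d^{-k}\beta(x_k)$. If $\beta(x_k)\neq0$, then $x_k\in j+I_j$ for some $j$, and $|d^{-k}\beta(x_k)|\leq2|d|^{j-k}$. The sequence $x_k-k$ does not increase, while the intervals $I_j$ increase. So the integers $j-k$ that occur are distinct, and they are at most $x_0$. The series therefore converges, and its sum has modulus at most $4|d|^{x_0}$. Thus the rotation number exists and is locally bounded.

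\section{Final comments and a question.}

Even when every orbit is bounded, Corollary \ref{cor} is not a case of the contraction argument on compact invariant sets \cite[Lemma 2]{I}, because the bounds need not be locally uniform. For example, let $d>1$, and let $\phi$ lift a circle covering of degree $d$, with $\phi(y)=y$ on $[0,1/2]$. Let $\delta$ be half the distance to the complement of the union of the $T$-translates of $\{0<y<1/2,\ 0<x<1/y\}$. Every orbit of $(x,y)\mapsto(x+\delta(x,y),\phi(y))$ has bounded height, but the forward orbit of $\gamma_1$ does not.

The proofs use throughout that $F$ is a homeomorphism, so that rays and continua can be pulled back. We do not know whether a proper continuous map of $A$ of degree $|d|>1$ with no escaping points must be semiconjugate to $m_d$.

\end{document}
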